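\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
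\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}

\title[Truncated current Lie algebras]{Cartan invariants and simple modules of truncated current Lie algebras by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be the Lie algebra of a standard reductive group in characteristic $p$ and let $\g_m=\g[t]/(t^{m+1})$ with $m>0$. We give a short proof of Chaffe and Topley's formula for the Cartan invariants of $U_0(\g_m)$, and correct it by a factor $p^{\dim\z(\g)}$. The proof is a calculation with tensor products of $\g$-modules and needs no reciprocity law. We also reprove, directly from the PBW theorem and without support varieties, their Morita reduction by parabolic induction and their classification of simple modules in standard Levi type.
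\end{abstract}

\maketitle

\section{Introduction}

The Lie algebras $\g_m=\g[t]/(t^{m+1})$ entered invariant theory through the work of Takiff \cite{Ta} and Ra\"is--Tauvel \cite{RT}. Over the complex numbers they now have a highest weight theory parallel to that of a reductive Lie algebra $\g$; see \cite{CTO}.

In characteristic $p>0$ the representations of a restricted Lie algebra are studied through its reduced enveloping algebras. For reductive $\g$, Weisfeiler--Kac \cite{WK} and Friedlander--Parshall \cite{FP} reduced the theory to nilpotent $p$-characters. The simple modules are classified when the $p$-character has standard Levi form \cite[\S10]{Ja}, and Humphreys \cite{Hu} obtained the Cartan invariants of $U_0(\g)$ from a reciprocity law.

Chaffe and Topley \cite{CT} found counterparts of these three results for $\g_m$, where $m>0$ and $\g$ comes from a standard reductive group. Their paper does not designate one main theorem. We take it to be the final one, \cite[Theorem~7.9]{CT}, which computes the Cartan invariants. Let $L(\lambda)$, for $\lambda\in\Lambda_0$, be the simple $U_0(\g_m)$-modules, and let $Q(\lambda)$ be their projective covers. Let $l_\lambda$ be the total multiplicity of $L(\lambda)$ in the restricted baby Verma modules of $\g$. The theorem is
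\begin{equation}\label{e:main}
[Q(\lambda):L(\mu)]=
\begin{cases}
l_\lambda\, l_\mu\, p^{\,m\dim\g-\rank\g+\dim\z(\g)} & \text{if } \lambda|_{\z(\g)}=\mu|_{\z(\g)},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The term $\dim\z(\g)$ is missing from the arXiv version of \cite{CT}, to which all our references are made. It cannot be omitted (Remark~\ref{R:correction}).

The proof in \cite{CT} rests on Nakano's reciprocity theorem \cite[Theorem~1.3.6]{Na}. Applying it takes three families of $\g_m$-modules: baby Verma modules, dual baby Verma modules, and modules induced from projective $\h_m$-modules. Their composition factors are found using a category of graded $\g_m$-modules and a variant of Kostant's partition function.

Our purpose is to show that \eqref{e:main} follows from a short calculation with $\g$-modules alone. None of the three families appears, and we use no reciprocity law, even for $\g$. We also give elementary proofs of the other two theorems. No result of \cite{CT} is assumed. Sections \ref{S:morita}, \ref{S:simples} and \ref{S:cartan} are independent of one another, so a reader who wants only \eqref{e:main} can go from \S\ref{S:prelim} straight to \S\ref{S:cartan}. The contents and their sources are as follows.

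\begin{enumerate}
\setlength{\itemsep}{5pt}
\item[(\S\ref{S:prelim})] We fix notation and list the textbook facts that we need.

\item[(\S\ref{S:morita})] We prove that parabolic induction is an equivalence \cite[Theorem~4.3]{CT}. The original proof uses support varieties, which are computed from an equivariant isomorphism $U(\g_m)\cong S(\g_m)$ by a method of Premet--Skryabin \cite{PS}. We replace this by a commutator calculation and a dimension count. The calculation is of the kind introduced by Blattner \cite{Bl} and used in characteristic $p$ by Strade \cite{St}. Chang--Hou--Hu \cite{CHH} remove one power of $t$ at a time in a similar way, for Verma modules over truncated currents on the Witt algebra.

\item[(\S\ref{S:simples})] We prove the classification of simple modules \cite[Theorem~6.7]{CT}, allowing the $p$-character a semisimple part, so that the case of $\gl_n$ follows at once. The singular vector we use is the one found for regular nilpotent characters in \cite[Proposition~6.5]{CT}. Applying it to all characters of standard Levi type, and separating the simple modules by their coinvariants, removes the need for support varieties, Shen's theorems on graded modules and a case-by-case check.

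\item[(\S\ref{S:cartan})] We prove \eqref{e:main}. The projective modules of $\g_m$ are induced from $\g$. On composition factors, this induction amounts to tensoring with $m$ pairs of opposite baby Verma modules of $\g$, up to a scalar. One member of a pair spreads the weights evenly, and the other turns each weight into a baby Verma module. Even spreading of weights also underlies \cite[Theorem~7.4]{CT} and the earlier work of Holmes--Nakano \cite{HN} on Lie algebras of Cartan type.
\end{enumerate}

We know of no proofs of these three theorems other than those in \cite{CT}. For $p>\dim\g_m$, recent work of Shi \cite{Shi} reduces the classification of simple $\g_m$-modules with arbitrary $p$-character to the reductive case. Here, as in \cite{CT}, only the standard hypotheses are imposed on $p$.

\section{Preliminaries}\label{S:prelim}

We work over an algebraically closed field $\kk$ of characteristic $p>0$. All modules are finite dimensional.

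\subsection{Reduced enveloping algebras}
Let $\s$ be a finite-dimensional restricted Lie algebra and $\chi\in\s^*$. The algebra $U_\chi(\s)$ is the quotient of $U(\s)$ by the relations $x^p-x^{[p]}=\chi(x)^p$. Restrictions of $\chi$ are again written $\chi$. We use three standard facts; see \cite[\S\S2--3]{Ja} for the first two and \cite{Be} for the third.
\begin{itemize}
\item (PBW) The ordered monomials in a basis of $\s$, with all exponents less than $p$, form a basis of $U_\chi(\s)$. In particular, induction from a restricted subalgebra is exact.
\item If $\fv$ is \emph{unipotent}, meaning that its $p$-map is nilpotent, then the trivial module is the only simple $U_0(\fv)$-module. Thus $U_0(\fv)$ is local.
\item The algebra $A=U_0(\s)$ is Frobenius, that is, $A\cong A^*$ as left $A$-modules.
\end{itemize}
By the second fact, a nonzero $U_0(\fv)$-module $M$ has $M^{\fv}\neq0$ and $M/\fv M\ne0$. Hence a unipotent restricted ideal of $\s$ on which $\chi$ vanishes kills every simple $U_\chi(\s)$-module.

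\subsection{Standard reductive groups}
Let $G$ be a connected reductive group and $\g=\Lie(G)$. We assume that $G$ is \emph{standard}: its derived group is simply connected, $p$ is good, and $\g$ has a nondegenerate $G$-invariant bilinear form $\kappa$. Fix a maximal torus $T$, with roots $\Phi$, positive roots $\Phi^+$ and simple roots $\Delta$. Write
\[
\g=\n^-\oplus\h\oplus\n^+,\qquad \fb^\pm=\h\oplus\n^\pm,\qquad r=\dim\h=\rank\g,\qquad N=|\Phi^+|.
\]
For $\alpha\in\Phi^+$ choose nonzero $e_\alpha\in\g_\alpha$ and $f_\alpha\in\g_{-\alpha}$. The set
\[
\Lambda_0=\{\lambda\in\h^*\mid \lambda(h^{[p]})=\lambda(h)^p\text{ for all }h\in\h\}
\]
is an $\F_p$-form of $\h^*$ which contains the differentials $d\alpha$ of the roots. As a module over itself, $U_0(\h)=\bigoplus_{\nu\in\Lambda_0}\kk_\nu$. So every $U_0(\h)$-module $E$ is the sum of its weight spaces $E_\nu$.

For $I\subseteq\Delta$ let $\g_I$ be the corresponding Levi subalgebra, and let $R_I\subseteq\Lambda_0$ be the $\F_p$-span of $\{d\alpha\mid\alpha\in I\}$. The centre of $\g_I$ is $T$-stable. It contains no root vector, because $[e_\alpha,f_\alpha]\neq0$ when the derived group is simply connected. Therefore $\z(\g_I)=\bigcap_{\alpha\in I}\ker d\alpha\subseteq\h$, and its annihilator in $\h^*$ is $\kk R_I$. Since $\Lambda_0$ is an $\F_p$-form, this gives
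\begin{equation}\label{e:R}
R_I=\{\nu\in\Lambda_0\mid\nu(\z(\g_I))=0\},\qquad |R_I|=p^{\,r-\dim\z(\g_I)}.
\end{equation}

\subsection{Truncated currents}
Fix $m>0$ for the rest of the paper. For a subspace $\s\subseteq\g$ put $\s_m=\s\otimes\kk[t]/(t^{m+1})$ and $\s_m^{(\ge i)}=t^i\s_m$. The $p$-map of $\g_m$ satisfies $(xt^i)^{[p]}=x^{[p]}t^{pi}$. The restricted ideals $\g_m^{(\ge i)}$ with $i\ge1$ are unipotent, and so is $\fr_m$ when $\fr$ is the nilradical of a parabolic subalgebra.

Every element of $\g_m^*$ has the form $\chi_x$ for a unique $x=\sum x_it^i\in\g_m$, where
\[
\chi_x(yt^j)=\kappa(x_{m-j},y)\qquad (y\in\g,\ 0\le j\le m).
\]
This identification is equivariant for the group $G_m=G(\kk[t]/(t^{m+1}))$, whose Lie algebra is $\g_m$.

\section{Morita equivalence by parabolic induction}\label{S:morita}

\subsection{Invariants of an induced module}
Let $\chi=\chi_x$, and let $x=s+n$ be the Jordan decomposition in $\g_m$. Semisimple elements are tangent to tori, and maximal tori are conjugate \cite[11.8, 11.3]{Bo}. As $T$ is a maximal torus of $G_m$, we may conjugate $\chi$ so that $s\in\h$. Then $\fl=\g^s$ is a Levi subalgebra, because $p$ is good \cite[7.4]{Ja}. Choose a parabolic subalgebra $\p=\fl\oplus\fr$ with nilradical $\fr$, and let $\fr^-$ be the opposite nilradical.

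Since $x\in\fl_m$ we have $\chi(\fr_m)=0$. So for any $U_\chi(\fl_m)$-module $V$ we can let $\fr_m$ act by zero and form
\[
\Ind V=U_\chi(\g_m)\otimes_{U_\chi(\p_m)}V .
\]
The constant term $x_0$ lies in $\fl$ and has semisimple part $s$, so $\ad x_0$ is invertible on $\fr$. Therefore $\chi([e,f]t^m)=\kappa([x_0,e],f)$ is a perfect pairing between $e\in\fr$ and $f\in\fr^-$. Choose bases $e_1,\dots,e_d$ of $\fr$ and $f_1,\dots,f_d$ of $\fr^-$ with
\begin{equation}\label{e:dual}
\chi([e_a,f_b]t^m)=\delta_{ab}.
\end{equation}

\begin{Lemma}\label{L:invariants}
We have $(\Ind V)^{\fr_m}=1\otimes V$.
\end{Lemma}

\begin{proof}
Put $\q_i=\p_m+\g_m^{(\ge i)}$ and $V_i=U_\chi(\q_i)\otimes_{U_\chi(\p_m)}V$, so that
\[
1\otimes V=V_{m+1}\subseteq V_m\subseteq\dots\subseteq V_0=\Ind V.
\]
Fix $0\le i\le m$ and a vector $v\in V_i$ killed by $\fr_m$. It suffices to show that $v\in V_{i+1}$.

Set $y_b=f_bt^i$, $z_a=e_at^{m-i}$ and $c_{ab}=[z_a,y_b]$. The $c_{ab}$ lie in the abelian ideal $\fa=\g t^m$, whose $p$-map is zero, so $(c_{ab}-\delta_{ab})^p=0$ by \eqref{e:dual}. Thus the matrix $(c_{ab})$ is invertible over the commutative ring $U_\chi(\fa)$. Also $z_aV_{i+1}=0$, since $\fr_m^{(\ge m-i)}$ is an ideal of $\q_{i+1}$ which kills $V$.

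By PBW, each element of $V_i$ is uniquely an ordered polynomial $\sum_\sigma y_1^{\sigma_1}\cdots y_d^{\sigma_d}v_\sigma$ with $0\le\sigma_b<p$ and $v_\sigma\in V_{i+1}$. Let $\partial_b$ be the formal derivative in $y_b$. Let $F_j$ be the space of polynomials of degree at most $j$, with $F_{-1}=0$. This is the filtration generated from $V_{i+1}$ by the PBW filtration of $U_\chi(\q_i)$, so $\q_{i+1}F_j\subseteq F_j$ and $y_bF_j\subseteq F_{j+1}$.

Suppose that $v$ has degree $j\ge1$. As $z_a$ kills the coefficients, it acts on $v$ by replacing one factor $y_b$ by $c_{ab}$ in all possible ways. Move each $c_{ab}$ to the far left. If $i>0$, it commutes with all the $y$'s. If $i=0$, each commutator that arises uses up another $y$ and lies in $\fa\subseteq\q_1$. Hence for all $a$
\[
0=z_av\equiv\sum_b c_{ab}\,\partial_bv \pmod W,
\qquad\text{where }
W=\begin{cases}0&\text{if }i>0,\\ F_{j-2}&\text{if }i=0.\end{cases}
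\]
In both cases $W$ is an $\fa$-stable subspace of $F_{j-2}$. Inverting $(c_{ab})$ gives $\partial_bv\in F_{j-2}$ for every $b$. But all exponents are less than $p$, so some $\partial_bv$ is nonzero of degree $j-1$. This contradiction shows that $v\in F_0=V_{i+1}$.
\end{proof}

\subsection{The equivalence}

\begin{Theorem}\label{T:morita}
The functors $\Ind$ and $M\mapsto M^{\fr_m}$ are quasi-inverse equivalences between $U_\chi(\fl_m)\lmod$ and $U_\chi(\g_m)\lmod$.
\end{Theorem}

\begin{proof}
The natural map $V\to(\Ind V)^{\fr_m}$ is bijective by Lemma~\ref{L:invariants}. By the same lemma, the natural map $\Ind(M^{\fr_m})\to M$ is injective on $\fr_m$-invariants. Its kernel therefore has no nonzero invariants, and so is zero.

By Nakayama's lemma, $M^*$ is generated over the local algebra $U_0(\fr_m)$ by $\dim(M^*/\fr_mM^*)=\dim M^{\fr_m}$ elements. Thus
\[
\dim M\le p^{\dim\fr_m}\dim M^{\fr_m}=\dim\Ind(M^{\fr_m}),
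\]
and the injection $\Ind(M^{\fr_m})\to M$ is bijective.
\end{proof}

\section{Simple modules with homogeneous $p$-characters}\label{S:simples}

\subsection{Characters of standard Levi type}
Fix $I\subseteq\Delta$ and let $\chi=\chi_x$, where
\begin{equation}\label{e:levi}
x=s+\sum_{\alpha\in I}e_\alpha\in\g,\qquad s\in\z(\g_I).
\end{equation}
The setting of \cite[Theorem~6.7]{CT} is the case $s=0$. We have $\chi(\n_m^+)=0$. For $\beta\in\Phi^+$, the value $\chi(f_\beta t^i)$ is nonzero exactly when $\beta\in I$ and $i=m$.

Let $\Lambda_\chi\subseteq\h_m^*$ be the set of weights of one-dimensional $U_\chi(\h_m)$-modules. It is nonempty because $\h_m$ is abelian. The difference of two such weights defines a $U_0(\h_m)$-module, so it vanishes on $\h_m^{(\ge1)}$. Thus $\Lambda_\chi$ is a coset of $\Lambda_0$, where we extend elements of $\h^*$ by zero. As $(ht^m)^{[p]}=0$ for $h\in\h$, each $\lambda\in\Lambda_\chi$ agrees with $\chi$ on $\h t^m$. In particular
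\begin{equation}\label{e:coroot}
\lambda([e_\alpha,f_\alpha]t^m)=\kappa([s,e_\alpha],f_\alpha)=0\qquad(\alpha\in I).
\end{equation}
The baby Verma module is $Z_\chi(\lambda)=U_\chi(\g_m)\otimes_{U_\chi(\fb^+_m)}\kk_\lambda$, with generator $v_\lambda=1\otimes1$. The next lemma has the same proof as in the reductive case \cite[6.7, 10.2]{Ja}.

\begin{Lemma}
Every simple $U_\chi(\g_m)$-module is a quotient of some $Z_\chi(\lambda)$, and each $Z_\chi(\lambda)$ has a unique simple quotient $L_\chi(\lambda)$.
\end{Lemma}

\begin{proof}
The $\n_m^+$-invariants of a nonzero module are nonzero and contain an $\h_m$-eigenvector. This proves the first claim. Since $\chi$ kills all brackets and $[p]$-th powers in $\n_m^-$, the map $y\mapsto y-\chi(y)$ induces an isomorphism $U_0(\n_m^-)\to U_\chi(\n_m^-)$. So $Z_\chi(\lambda)$ is free of rank one over the local algebra $U_\chi(\n_m^-)$. Its unique maximal $\n_m^-$-submodule contains every proper $\g_m$-submodule, which proves the second claim.
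\end{proof}

\begin{Theorem}\label{T:simples}
For $\lambda,\mu\in\Lambda_\chi$, the modules $L_\chi(\lambda)$ and $L_\chi(\mu)$ are isomorphic exactly when $\lambda$ and $\mu$ agree on $\z(\g_I)$. So there are $p^{\dim\z(\g_I)}$ simple $U_\chi(\g_m)$-modules up to isomorphism.
\end{Theorem}

\begin{proof}
Let $\alpha\in I$ and $v=(f_\alpha t^m)v_\lambda$. This vector has $\h_m$-weight $\lambda-d\alpha$. Since $\alpha$ is simple, $[\n_m^+,f_\alpha t^m]\subseteq\n^+t^m+\kk[e_\alpha,f_\alpha]t^m$, so $\n_m^+v=0$ by \eqref{e:coroot}. Moreover $v$ generates $Z_\chi(\lambda)$, because $(f_\alpha t^m)^p$ is a nonzero scalar. Thus $Z_\chi(\lambda-d\alpha)$ maps onto $Z_\chi(\lambda)$, and $L_\chi(\lambda-d\alpha)\cong L_\chi(\lambda)$. By \eqref{e:R}, the module $L_\chi(\lambda)$ depends only on $\lambda|_{\z(\g_I)}$.

Conversely, let $\fr^-$ be the sum of the negative root spaces outside $\g_I$. By PBW,
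\[
Z_\chi(\lambda)=\fr^-_mZ_\chi(\lambda)+U_\chi((\g_I)_m)\,v_\lambda .
\]
Hence $\z(\g_I)$ acts by $\lambda$ on $L_\chi(\lambda)/\fr_m^-L_\chi(\lambda)$. This space is nonzero, since $\fr_m^-$ is unipotent and $\chi(\fr^-_m)=0$. So $L_\chi(\lambda)$ determines $\lambda|_{\z(\g_I)}$. The number of simple modules is therefore $|\Lambda_0/R_I|$.
\end{proof}

\subsection{The case of $\gl_n$}
Let $\g=\gl_n$, and let $\chi\in\g_m^*$ vanish on $\g t^i$ for all $i\neq k$. The ideal $\g_m^{(\ge k+1)}$ kills the simple $U_\chi(\g_m)$-modules, so they are the simple $U_\chi(\g_k)$-modules. For $k=0$ their classification is classical \cite[7.4, \S10]{Ja}. For $k>0$ we may assume $m=k$, so that $\chi=\chi_x$ for a matrix $x\in\gl_n$. The Jordan normal form of $x$ has the shape \eqref{e:levi}, so Theorem~\ref{T:simples} classifies the simple modules. There are $p^b$ of them, where $b$ is the number of Jordan blocks of $x$.

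\section{Cartan invariants of $U_0(\g_m)$}\label{S:cartan}

\subsection{Restricted $\g$-modules}
For $\nu\in\Lambda_0$ let $Z^\g(\nu)=U_0(\g)\otimes_{U_0(\fb^+)}\kk_\nu$. This module has dimension $p^N$, and $\z(\g)$ acts on it by $\nu$. Its head $L(\nu)$ is simple, and the $L(\nu)$ list the simple $U_0(\g)$-modules without repetition \cite[\S10]{Ja}. Let $P(\nu)$ be the projective cover of $L(\nu)$ over $U_0(\g)$, and put
\[
l_\mu=\sum_{\nu\in\Lambda_0}[Z^\g(\nu):L(\mu)],\qquad Z^\pm=U_0(\g)\otimes_{U_0(\fb^\pm)}\kk,\qquad R=R_\Delta .
\]
We write $[M]$ for the class of $M$ in the Grothendieck ring of $U_0(\g)$-modules, whose product is given by $\otimes_\kk$.

A \emph{grading} of $M$ is a decomposition $M=\bigoplus_{\gamma\in X^*(T)}M(\gamma)$ such that $\g_\alpha M(\gamma)\subseteq M(\gamma+\alpha)$ and $\h$ acts on $M(\gamma)$ by $d\gamma$. Its \emph{character} is $\sum_\gamma\dim M(\gamma)\,\mathrm e^\gamma$. The following facts about $\g$ are classical (see \cite{Hu,Ja}), and we include their proofs.

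\begin{Lemma}\label{L:classical}
\begin{enumerate}
\item If $E$ is a $U_0(\g)$-module, then $[Z^+\otimes E]=\sum_{\nu\in\Lambda_0}\dim E_\nu\,[Z^\g(\nu)]$.
\item $\dim P(\lambda)=p^Nl_\lambda$.
\item The character of a graded $U_0(\g)$-module $M$ determines $[M]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Inducing a composition series of a $U_0(\fb^+)$-module $E$ gives
\begin{equation}\label{e:borel}
[U_0(\g)\otimes_{U_0(\fb^+)}E]=\sum_{\nu\in\Lambda_0}\dim E_\nu\,[Z^\g(\nu)].
\end{equation}

(1) If $E$ is a $U_0(\g)$-module, then the module on the left of \eqref{e:borel} is isomorphic to $Z^+\otimes E$, as both represent the functor $\Hom_{\fb^+}(E,-)$.

(2) Let $A=U_0(\g)$. Every weight has multiplicity $p^N$ in the left regular module $U_0(\fb^+)$, so $[A:L(\lambda)]=p^Nl_\lambda$ by \eqref{e:borel}. As $A$ is Frobenius,
\[
\dim P(\lambda)=\dim\Hom_A(P(\lambda),A^*)=[A^*:L(\lambda)]=[A:L(\lambda)].
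\]

(3) Grade $Z^\g(d\gamma)$ with its generator in degree $\gamma$. That degree is one-dimensional, so there is a unique graded-simple quotient, and its character is $\mathrm e^\gamma$ plus lower terms. Every graded-simple module arises in this way, being generated by a vector of maximal degree. So the graded-simple modules have linearly independent characters, and the character of $M$ determines its graded composition factors.
\end{proof}

\subsection{Induction from $\g$ to $\g_m$}
Write $\g_m=\g\ltimes\fu$, where $\fu=\g_m^{(\ge1)}$. The next proposition is the key step. It says that the composition factors of a module induced from $\g$ depend only on its dimension and the action of $\z(\g)$.

\begin{Proposition}\label{P:induction}
Let $\lambda\in\Lambda_0$, and let $M$ be a $U_0(\g)$-module on which $\z(\g)$ acts by $\lambda$. After restriction to $\g$,
\[
[U_0(\g_m)\otimes_{U_0(\g)}M]=\frac{p^{\,m\dim\g}\dim M}{p^N|R|}\sum_{\nu\in\lambda+R}[Z^\g(\nu)].
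\]
\end{Proposition}

\begin{proof}
By PBW, the induced module restricts to $U_0(\fu)\otimes M$, with the adjoint action of $\g$ on $U_0(\fu)$. Again by PBW, $U_0(\fu)$ is graded with character
\[
p^{mr}\prod_{\alpha\in\Phi}\bigl(1+\mathrm e^\alpha+\dots+\mathrm e^{(p-1)\alpha}\bigr)^m .
\]
This is also the character of $p^{mr}$ copies of $(Z^+\otimes Z^-)^{\otimes m}$, with the generators of $Z^\pm$ in degree zero. So Lemma~\ref{L:classical}(3) gives
\[
[U_0(\fu)\otimes M]=p^{mr}\,[Z^+\otimes(Z^-\otimes M')],\qquad M'=(Z^+\otimes Z^-)^{\otimes(m-1)}\otimes M.
\]

The weights of the PBW basis of $Z^-$ are the values of the surjective linear map
\[
\F_p^{\Phi^+}\longrightarrow R,\qquad (a_\alpha)\longmapsto\sum a_\alpha\,d\alpha ,
\]
so all elements of $R$ occur equally often. The weights of $M'$ lie in $\lambda+R$ by \eqref{e:R}. Hence the weights of $Z^-\otimes M'$ are the elements of $\lambda+R$, all with the same multiplicity. By Lemma~\ref{L:classical}(1), the class $[U_0(\fu)\otimes M]$ is a multiple of $\sum_{\nu\in\lambda+R}[Z^\g(\nu)]$. Comparing dimensions gives the coefficient.
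\end{proof}

\subsection{The Cartan matrix}
The unipotent ideal $\fu$ kills every simple $U_0(\g_m)$-module. So the simple modules are the $L(\mu)$, and composition multiplicities over $\g_m$ can be computed after restriction to $\g$. Let $Q(\lambda)$ be the projective cover of $L(\lambda)$ over $U_0(\g_m)$.

\begin{Theorem}\label{T:cartan}
For all $\lambda,\mu\in\Lambda_0$,
\[
[Q(\lambda):L(\mu)]=
\begin{cases}
l_\lambda\, l_\mu\, p^{\,m\dim\g-\rank\g+\dim\z(\g)} & \text{if } \lambda|_{\z(\g)}=\mu|_{\z(\g)},\\
0&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

\begin{proof}
The module $U_0(\g_m)\otimes_{U_0(\g)}P(\lambda)$ is projective. Its space of homomorphisms to $L(\mu)$ is $\Hom_\g(P(\lambda),L(\mu))$, of dimension $\delta_{\lambda\mu}$, so it is $Q(\lambda)$. The centre $\z(\g)\subseteq\h$ acts diagonalisably on the indecomposable module $P(\lambda)$, and hence acts by $\lambda$. Proposition~\ref{P:induction} and Lemma~\ref{L:classical}(2) now give
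\[
[Q(\lambda):L(\mu)]=\frac{p^{\,m\dim\g}\,l_\lambda}{|R|}\sum_{\nu\in\lambda+R}[Z^\g(\nu):L(\mu)].
\]
The action of $\z(\g)$ shows that $[Z^\g(\nu):L(\mu)]=0$ unless $\nu\in\mu+R$. So the sum is $l_\mu$ if $\lambda-\mu\in R$, and zero otherwise. The theorem follows from \eqref{e:R}.
\end{proof}

\begin{Remark}\label{R:correction}
\begin{enumerate}
\item When $\z(\g)=0$, Theorem~\ref{T:cartan} is exactly \cite[Theorem~7.9]{CT}. To see that the extra factor is needed in general, take $\g=\gl_1$ and $m=1$. Then $U_0(\g_m)\cong\kk[h,y]/(h^p-h,\,y^p)$ and $l_\lambda=1$. The diagonal Cartan invariants equal $p$, whereas the uncorrected formula gives $1$. The discrepancy enters in the proof of \cite[Theorem~7.4]{CT}, where weights are distributed over all of $\Lambda_0$ although they fill only one coset of $R$.

\item Every $l_\lambda$ is positive, so the blocks of $U_0(\g_m)$ correspond to the cosets of $R$ in $\Lambda_0$. This recovers the description in \cite[Corollary~7.6, Remark~7.7(1)]{CT}. The number of blocks is $p^{\dim\z(\g)}$, which corrects the count in \cite[Remark~7.7(2)]{CT}.
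\end{enumerate}
\end{Remark}

\end{document}
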